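\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\pv}{\operatorname{p.v.}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of existence and uniqueness for the Peskin problem
with $\dot B^1_{\infty,\infty}$ initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Chen and Nguyen on the 2D Peskin
problem in the critical space $\dot B^1_{\infty,\infty}$: local existence for
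well-stretched data in the closure of $C^2$, and global existence with
exponential convergence for data near a circle. Written for the complex slope
$dX/d(e^{is})$, the equation has an exact quadratic structure, and a single
contraction argument gives both theorems. The solutions are real analytic in
space for $t>0$. No earlier well-posedness or stability result is used.
\end{abstract}

\section{Introduction and main results}

The Peskin problem is a basic model of fluid--structure interaction, named
after the immersed boundary method for blood flow \cite{Pe}. A closed elastic
string is carried by a planar Stokes flow, which is in turn driven by the
tension of the string. Let $X(t,s)\in\mathbb R^2$ be the position of the
material point $s\in\T=\mathbb R/2\pi\mathbb Z$. For a Hookean string the motion
is governed by
\begin{equation}\label{peskin}
\partial_tX(s)=\int_\T\mathbf G\big(X(s)-X(\sigma)\big)X''(\sigma)\,d\sigma,
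\qquad
\mathbf G(x)=\frac1{4\pi}\Big(-\log|x|\,\mathrm{Id}+\frac{x\otimes x}{|x|^2}\Big).
\end{equation}
Both $\dot W^{1,\infty}$ and the larger space $\dot B^1_{\infty,\infty}$ are
critical for the scaling $X\mapsto\lambda^{-1}X(\lambda t,\lambda s)$. A
configuration is called well-stretched if
\[
\kappa(X)=\sup_{s\ne\sigma}\frac{|s-\sigma|}{|X(s)-X(\sigma)|}<\infty,
\]
where $|s-\sigma|$ is the distance on $\T$.

Lin and Tong \cite{LT} and Mori, Rodenberg and Spirn \cite{MRS} proved local
well-posedness and the stability of circles in subcritical spaces.
Garc\'ia-Ju\'arez, Mori and Strain \cite{GMS} reached critical regularity in the
Wiener algebra. Chen and Nguyen \cite{CN} then treated data in
$\dot B^1_{\infty,\infty}$, which need not be Lipschitz. Critical results for
nonlinear tension laws are due to Cameron and Strain \cite{CS},
Garc\'ia-Ju\'arez and Haziot \cite{GH}, and Chen, Hu and Nguyen
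\cite{CHN1,CHN2}; these assume a bounded slope. See \cite{TW} for a geometric
criterion for global existence and \cite{GHKMZ} for the three-dimensional
problem.

The proof in \cite{CN} works in a family of mixed space-time norms. It uses a
bilinear estimate for fractional derivatives, a second nonlinear estimate near
circles, and an induction for higher derivatives. It then approximates the data
and appeals to the subcritical existence and stability theorems. We replace
these steps by three observations.

First, we divide the chord $X(\sigma)-X(s)$ by $e^{i\sigma}-e^{is}$. The
quotient is constant on equilibria, and the nonlinearity turns out to be
quadratic in its oscillation. One elementary kernel estimate therefore serves
for both the local and the global problem. Second, the nonlinear part of the
solution is small in the Lipschitz norm, even when the data are not Lipschitz.
Hence the well-stretched condition has to be checked only for the linear flow.
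Third, the kernel estimate survives complexification. The Schwarz lemma then
gives the contraction property, and Cauchy's estimates give all higher
derivatives.

Several ingredients come from earlier work. The complex form \eqref{complex}
appears in \cite{TW,GH}, and \cite{GH} also normalizes chords by those of the
circle. The linearized operator, the decay rate $1/4$ and a
$C^{1,\gamma}\to C^{2\gamma}$ bound for the remainder are in \cite{MRS};
Proposition \ref{nonlinear} is a version of that bound. From \cite{CN} we take
the insight that no upper bound on $X'$ is needed, the conjugation
\eqref{conj}, and the two-scale comparison of chords in Proposition
\ref{stretch}. Time-weighted norms go back to Kato \cite{Ka}, and were used for
the Peskin problem in \cite{CHN1,CHN2}. For analyticity in growing strips see
\cite{GK,GMS}, and for the use of holomorphic fixed point maps see
\cite{EH,KL}.

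The rest of this section derives the equation and states the results. Section 2
collects elementary bounds, and Section 3 treats the linear parabolic equation.
Section 4 contains the two main estimates, and Section 5 proves the theorems.
The Appendix compares our norms with those of \cite{CN}.

\subsection{Formulation}
Identify $\mathbb R^2$ with $\mathbb C$, so that
$4\pi\mathbf G(x)v=-v\log|x|+\frac v2+\frac{x\bar v}{2\bar x}$. Put
$D=X(\sigma)-X(s)$ and $X'=X'(\sigma)$. The term $v/2$ contributes nothing to
\eqref{peskin}, and integration by parts gives
\begin{equation}\label{complex}
\begin{aligned}
\partial_tX(s)&=\frac1{4\pi}\pv\!\int_\T\Big(X'\Re\frac{X'}{D}
-\frac{|X'|^2}{2\bar D}+\frac{D\,\overline{X'}^{\,2}}{2\bar D^2}\Big)d\sigma\\
&=\frac1{4\pi}\pv\!\int_\T D\,\Re\frac{(X')^2}{D^2}\,d\sigma .
\end{aligned}
\end{equation}
This makes sense for well-stretched $X\in C^{5/4}$. By a solution we mean a map
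$X\in C([0,T];L^\infty)$, well-stretched and of class $C^{5/4}$ for almost every
$t$, that satisfies \eqref{complex} in distributions. The solutions we construct
satisfy \eqref{peskin} pointwise for $t>0$.

Let $\cH$ and $\Lambda=\cH\partial_s$ be the Fourier multipliers
$-i\operatorname{sgn}k$ and $|k|$. With $\alpha=\sigma-s$,
\[
\cH X(s)=-\frac1{2\pi}\pv\!\int_\T D\cot\frac\alpha2\,d\sigma,\qquad
\Lambda X(s)=-\frac1\pi\pv\!\int_\T\frac{D}{4\sin^2(\alpha/2)}\,d\sigma .
\]
We write $P_t=e^{-t\Lambda/4}$, and $\langle g\rangle$ for the mean of $g$ over
$\T$. The notation $a\lesssim b$ means $a\le Cb$ with an absolute constant $C$.
Constants $C_k$ depend only on $k$.

\subsection{Formulation around the steady states}
Throughout, $z=e^{is}$ and $\zeta=e^{i\sigma}$. Let
$\cV=\{a+bz:a,b\in\mathbb C\}$; its elements with $b\neq0$ are the
counterclockwise, evenly parametrized circles. Let $\cP$ be the $L^2$ projection
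onto $\cV$, and $\Pi=\mathrm{Id}-\cP$. Our unknown is the complex slope
\[
f=\frac{X'}{iz}.
\]
It satisfies $\langle zf\rangle=0$, and we call any function with this property
\emph{admissible}. For admissible $f$ define, on $\T\times\T$,
\begin{equation}\label{defQ}
Q_f(s,\sigma)=\frac1{\zeta-z}\int_s^\sigma ie^{i\beta}f(\beta)\,d\beta
=\frac{X(\sigma)-X(s)}{\zeta-z},\qquad Q_f(s,s)=f(s).
\end{equation}
Write $Q=Q_f$. Then $X'(\sigma)/D=p+q$, where
\[
p=\frac{\partial_\sigma Q}{Q},\qquad
q=\frac{i\zeta}{\zeta-z}=\frac12\cot\frac\alpha2+\frac i2 .
\]
Since $(\zeta-z)q=i\zeta$ and $(\zeta-z)\bar q=iz$, the integrand of
\eqref{complex} is
\[
D\Re(p+q)^2=\big(D\Re p^2+izQ\bar p\big)
+\big(i\zeta\,\partial_\sigma Q+D\Re q^2\big).
\]
The second bracket is linear in $X$. We have
$\int i\zeta\,\partial_\sigma Q\,d\sigma=\int\zeta Q\,d\sigma=-i\int Dq\,d\sigma$
and
\[
\Re q^2-iq=\frac1{4\sin^2(\alpha/2)}-\frac i2\cot\frac\alpha2 .
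\]
Hence \eqref{complex} is equivalent to
\begin{equation}\label{eqX}
\partial_tX+\cL X=z\,M(f,f),\qquad \cL=\tfrac14(\Lambda-i\cH),
\end{equation}
where, for admissible $f$ and $g$, with $Q=Q_f$ and $R=\overline{Q_g}$,
\begin{equation}\label{defM}
M(f,g)(s)=\frac1{4\pi}\int_\T\bigg\{\frac{\zeta\bar z-1}{2}
\Big(\frac{(\partial_\sigma Q)^2}{Q}+\frac{Q(\partial_\sigma R)^2}{R^2}\Big)
+iQ\frac{\partial_\sigma R}{R}\bigg\}d\sigma .
\end{equation}
The second argument is introduced so that $M$ is holomorphic in $f$ and
antiholomorphic in $g$.

The symbol of $\cL$ is $|k-1|/4$ for $k\ne0$, and $0$ for $k=0$. Thus $\cL$
vanishes on $\cV$, and
\begin{equation}\label{conj}
e^{-t\cL}g=\langle g\rangle+zP_t\big(\bar z(g-\langle g\rangle)\big).
\end{equation}
Put $f_0=X_0'/(iz)$. Differentiating Duhamel's formula
\begin{equation}\label{duhX}
X(t)=e^{-t\cL}X_0+\int_0^te^{-(t-\tau)\cL}\big(zM(f,f)(\tau)\big)\,d\tau
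\end{equation}
in $s$, we arrive at the equation that we will solve:
\begin{equation}\label{eqf}
f=P_tf_0+\cD M(f,f),\qquad
\cD F(t)=\int_0^t(1-i\partial_s)P_{t-\tau}F(\tau)\,d\tau .
\end{equation}

\subsection{Main results}
We state the theorems in the norms of \cite{CN}. Fix $\theta=1-10^{-10^{10}}$
and $\varepsilon'=10^{-10}(1-\theta)$ as there. With
$\delta_\alpha h(s)=h(s)-h(s-\alpha)$, set
\[
\|h\|_{\G_T}=\sup_{\substack{0\le\mu\le2/3\\ 2\varepsilon'\le b\le\theta-\mu-\varepsilon'}}
\ \sup_{\alpha\ne0}
\frac{\|t^\mu\delta_\alpha\Lambda^{b-\varepsilon'}h\|_{L^{1/b}(0,T;L^\infty)}}
{|\alpha|^{\mu+\varepsilon'}},
\qquad \|g\|_{\tilde\G_T}=\|P_tg\|_{\G_T}.
\]
We use the usual semigroup description of the Besov norms:
$\|g\|_{\dot B^0_{\infty,\infty}}=\sup_{t>0}t\|\Lambda P_tg\|_\infty$ and
$\|X\|_{\dot B^1_{\infty,\infty}}=\|X'\|_{\dot B^0_{\infty,\infty}}$. Lemma
\ref{norms} shows that
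$\|g\|_{\tilde\G_\infty}\lesssim\|g\|_{\dot B^0_{\infty,\infty}}$. Let
$\rho_\vartheta$ be a standard mollifier, and
$\kappa_0=\liminf_{\vartheta\to0}\kappa(X_0*\rho_\vartheta)$.

\begin{theorem}[Local existence]\label{local}
Given $r>0$, there is $\xi_0>0$ with the following property. Let
$X_0\in L^\infty$ satisfy $\kappa_0\le r$ and $\|X_0'\|_{\tilde\G_T}\le\xi$, where
$0<T<1$ and $0<\xi\le\xi_0$. Then \eqref{peskin} has a solution
$X\in C([0,T];L^\infty)$ with $X(0)=X_0$. It is real analytic in $s$ for $t>0$,
and for $0<t\le T$ and $k\ge1$,
\[
\|X'\|_{\G_T}\le2\xi,\qquad \kappa(X(t))\le2\kappa_0,\qquad
t^k\|\partial_s^kX'(t)\|_\infty\le C_k\xi .
\]
\end{theorem}

\begin{corollary}\label{closure}
Let $X_0\in L^\infty$ lie in the closure of $C^2$ in $\dot B^1_{\infty,\infty}$,
with $\kappa_0<\infty$. For every sufficiently small $\xi>0$, the conclusions of
Theorem \ref{local} hold for some $T>0$.
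\end{corollary}

\begin{theorem}[Global existence]\label{global}
Given $c_0\in(0,1)$, there is $\xi_1>0$ with the following property. Let
$X_0=Y_0+Z_0\in L^\infty$, where $Z_0\in\cV$ and
\[
c_0\le\|Z_0'\|_\infty\le c_0^{-1},\qquad
\liminf_{\vartheta\to0}\kappa(Y_0*\rho_\vartheta+Z_0)\le c_0^{-1},\qquad
\|Y_0'\|_{\tilde\G_\infty}\le\xi
\]
for some $0<\xi\le\xi_1$. Then \eqref{peskin} has a solution
$X\in C([0,\infty);L^\infty)$ with $X(0)=X_0$, real analytic in $s$ for $t>0$. It
splits as $X=Y+Z$ with $Z(t)\in\cV$ and $Z(0)=Z_0$, where $Z=\cP X$ if
$Z_0=\cP X_0$. With $T_0=\xi^{1/2}$, the following hold.

\noindent\textbf{1)} $\|Y'\|_{\G_{T_0}}\le2\xi$, $\|Z'(t)-Z_0'\|_\infty\le\xi$ for
$t\le T_0$, and $\kappa(X(t))\le2c_0^{-1}$ for all $t$.

\noindent\textbf{2)} $t^k\|\partial_s^kX'(t)\|_\infty\le C_k$ for $0<t\le T_0$ and
$k\ge1$.

\noindent\textbf{3)} There is a nondegenerate circle $Z_\infty\in\cV$ such that
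\[
\|Y(t)\|_{\dot C^{3/2}}+\|X(t)-Z_\infty\|_{\dot C^{3/2}}\le\xi^{1/4}e^{-t/4}
\qquad\text{for }t\ge T_0 .
\]
\end{theorem}

\begin{proposition}[Uniqueness]\label{unique}
There is an absolute constant $c>0$ such that, for any $r,T>0$ and any $X_0$, at
most one solution on $[0,T]$ with data $X_0$ satisfies
$\sup_{0<t<T}\kappa(X(t))\le r$ and $\|X'\|_{\G_T}\le c/r$.
\end{proposition}

The first three statements contain Theorem 1.1, Corollary 1.2 and Theorem 1.3 of
\cite{CN} in full (we follow the numbering of the arXiv version). In \cite{CN},
uniqueness is deduced from a separate Lipschitz estimate in $\tilde\G_T$ for the
difference of two solutions. We prove uniqueness directly, and we neither use
nor reprove that estimate.

\section{Preliminaries}

Let $[g]_\gamma=\sup|g(s)-g(s')|/|s-s'|^\gamma$. We abbreviate $[g]=[g]_{1/4}$, and
we write $\|X\|_{\dot C^{3/2}}=[X']_{1/2}$. For periodic $g$ and $0<\gamma<1$,
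\begin{equation}\label{elem}
\|g-\langle g\rangle\|_\infty\lesssim[g]_\gamma\lesssim\|g'\|_\infty,\qquad
[g]\lesssim\|g\|_\infty^{3/4}\|g'\|_\infty^{1/4}.
\end{equation}
We also use Privalov's theorem: $\cH$ is bounded on $C^{1/4}(\T)$
\cite[Chapter III, \S13]{Zy}. Finally, let $d=|s-\sigma|$, so that
$\frac2\pi d\le|\zeta-z|\le d$.

\begin{lemma}\label{chords}
If $f\in C^{1/4}$ is admissible and $Q=Q_f$, then $|Q|\le\frac\pi2\|f\|_\infty$ and
\begin{gather*}
|Q-f(s)|+|Q-f(\sigma)|\lesssim[f]\,d^{1/4},\\
|\partial_sQ|+|\partial_\sigma Q|\lesssim[f]\,d^{-3/4},\qquad
|\partial_s\partial_\sigma Q|\lesssim[f]\,d^{-7/4}.
\end{gather*}
\end{lemma}

\begin{proof}
Take the integral in \eqref{defQ} along the shorter arc. This gives the first
bound. It also gives the second, because the expression in \eqref{defQ}
reproduces constants. The other two follow from
\[
\partial_\sigma Q=\frac{i\zeta(f(\sigma)-Q)}{\zeta-z},\quad
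\partial_sQ=\frac{iz(Q-f(s))}{\zeta-z},\quad
\partial_s\partial_\sigma Q=\frac{iz\,\partial_\sigma Q-i\zeta\,\partial_sQ}{\zeta-z}.
\qedhere
\]
\end{proof}

\section{Regularity of the linear parabolic equation}

We use the weights
\[
\ell(t)=\min\{t,1\},\qquad \omega(t)=\ell(t)^{-1/4}e^{-t/4},
\]
and we write $g^y(s)=g(s+iy)$. If $g$ is periodic and holomorphic in a strip
around the real axis, then $\langle g^y\rangle$ does not depend on $y$, and $g^y$
is admissible whenever $g$ is.

\begin{lemma}\label{poisson}
For $g\in L^\infty(\T)$, the function $P_tg$ is holomorphic in
$|\operatorname{Im}s|<t/4$. For real $s$, $|y|\le\ell(t)/8$ and $j=1,2$,
\[
|\partial_s^jP_tg(s+iy)|\lesssim e^{-t/4}\int_{-\pi}^\pi
\frac{|g(s-\beta)-g(s)|}{(\ell(t)+|\beta|)^{j+1}}\,d\beta .
\]
In particular, $\|\partial_s^jP_tg\|_\infty\lesssim t^{-j}\|g\|_\infty$.
\end{lemma}

\begin{proof}
The kernel of $P_t$ is given by
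\[
2\pi K_t(\beta+iy)=1+\frac{a_+}{1-a_+}+\frac{a_-}{1-a_-},\qquad
a_\pm=e^{-t/4\pm i(\beta+iy)} .
\]
Here $|a_\pm|\lesssim e^{-t/4}$ and $|a_\pm|\le e^{-\ell(t)/8}$, so that
$|1-a_\pm|\gtrsim\ell(t)+|\beta|$. Therefore
$|K_t^{(j)}(\beta+iy)|\lesssim e^{-t/4}(\ell(t)+|\beta|)^{-j-1}$. Since
$K_t^{(j)}(\cdot+iy)$ has mean zero, we may subtract $g(s)$ in the convolution.
\end{proof}

Fix $T\in(0,\infty]$; when $T=\infty$, we read $(0,T]$ as $(0,\infty)$. Let $I$ be
either $(-\frac1{16},\frac1{16})$ or $\{0\}$. The first choice will give
existence and analyticity, and the second will give uniqueness. A \emph{strip
function} is a Borel function $w(t,s+iy)$, defined for $t\in(0,T]$, $s\in\T$ and
$y\in\ell(t)I$, which is holomorphic in $s+iy$ if $I$ is open. Let $\cX$ be the
Banach space of strip functions such that each $w(t)$ is admissible and
\[
\|w\|_\cX=\sup_{0<t\le T}\ \sup_{y\in\ell(t)I}
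\max\Big\{\|w^y(t)\|_\infty,\ \frac{[w^y(t)]}{\omega(t)}\Big\}<\infty .
\]

\begin{lemma}\label{duhamel}
Let $0<\epsilon\le1$ and $A(t)\le\epsilon\omega(t)$. Let $F$ be a strip function
such that, for $y\in\ell(t)I$ and $h=|s-s'|$,
\begin{equation}\label{force}
\|F^y(t)\|_\infty\le A(t)^2,\qquad
|F^y(t,s)-F^y(t,s')|\le A(t)^2h^{1/2}+A(t)^3h^{3/4}.
\end{equation}
Then $\cD F\in\cX$ and $\|\cD F\|_\cX\lesssim\epsilon^2$.
\end{lemma}

\begin{proof}
Fix $\tau<t$ and $y\in\ell(t)I$, and put $\lambda=\ell(t-\tau)$. Split
$y=y_1+y_2$ with $y_1=y\,\ell(\tau)/\ell(t)$. Then $y_1\in\ell(\tau)I$, and
$|y_2|\le\lambda/16$ because $\ell(t)-\ell(\tau)\le\lambda$. By its Fourier series,
$P_{t-\tau}F(\tau)$ extends holomorphically to the strip at time $t$, and
\[
(P_{t-\tau}F(\tau))^y=(P_{t-\tau}F^{y_1}(\tau))^{y_2}.
\]
Let $W=(1-i\partial_s)P_{t-\tau}F(\tau)$. It is admissible, since $1-i\partial_s$
annihilates $\bar z$. Lemma \ref{poisson} and \eqref{elem} give
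\[
\|W^y-\langle F(\tau)\rangle\|_\infty+\lambda\|\partial_sW^y\|_\infty
\lesssim e^{-(t-\tau)/4}\big(A(\tau)^2\lambda^{-1/2}+A(\tau)^3\lambda^{-1/4}\big).
\]
Interpolating by \eqref{elem} and integrating in $\tau$, we obtain
\begin{equation}\label{Jbound}
\|(\cD F)^y(t)\|_\infty\lesssim\int_0^tA^2\,d\tau+J_0(t),\qquad
[(\cD F)^y(t)]\lesssim J_{1/4}(t),
\end{equation}
where
\[
J_\nu(t)=\sum_{j=2,3}\int_0^te^{-(t-\tau)/4}\,\ell(t-\tau)^{j/4-1-\nu}A(\tau)^j\,d\tau .
\]
Now use $A\le\epsilon\omega$. We have $\omega^2\in L^1(0,\infty)$, and for
$\nu\in\{0,\frac14\}$,
\[
J_\nu(t)\le\epsilon^2e^{-t/4}\sum_{j=2,3}\int_0^t
\ell(t-\tau)^{j/4-1-\nu}\ell(\tau)^{-j/4}e^{-\tau/4}\,d\tau
\lesssim\epsilon^2e^{-t/4}\ell(t)^{-\nu}.
\]
Indeed, all the exponents are at least $-\frac34$. The integrals are dominated by
Beta integrals for $t\le2$, and they are bounded for $t\ge2$.
\end{proof}

\section{The main estimates}

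\subsection{The nonlinear term}

\begin{proposition}\label{nonlinear}
Let $f,g$ be admissible with $[f],[g]\le A$. Suppose that $Q=Q_f$ and
$R=\overline{Q_g}$ satisfy $|Q|,|R|\ge\frac12$ and $|Q|\le2|R|$. Then $M=M(f,g)$
satisfies
\[
\|M\|_\infty\lesssim A^2,\qquad
|M(s_1)-M(s_0)|\lesssim A^2h^{1/2}+A^3h^{3/4},\quad h=|s_1-s_0| .
\]
\end{proposition}

\begin{proof}
We have $\int_\T\partial_\sigma R/R\,d\sigma=2\pi in$, where $n$ is the winding
number of $R(s,\cdot)$. By continuity, $n$ does not depend on $s$. Freezing
$s_0$, we can therefore write
\[
4\pi M(s)=\int_\T N(s,\sigma)\,d\sigma-2\pi nf(s_0),
\]
where
\[
N=\frac{\zeta\bar z-1}{2}\Big(\frac{(\partial_\sigma Q)^2}{Q}
+\frac{Q(\partial_\sigma R)^2}{R^2}\Big)+i\,(Q-f(s_0))\frac{\partial_\sigma R}{R}.
\]
The coefficients $1/Q$, $Q/R^2$ and $1/R$ are bounded by $4$. By Lemma
\ref{chords}, their $s$-derivatives are $O(Ad^{-3/4})$.

Let $s$ lie on the shorter arc from $s_0$ to $s_1$. Then
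$|Q-f(s_0)|\lesssim A(d+h)^{1/4}$, and Lemma \ref{chords} gives
\begin{equation}\label{Nsize}
|N|\lesssim A^2(d+h)^{1/4}d^{-3/4}.
\end{equation}
On the set $|\sigma-s_0|\le2h$ we have $d\le3h$, so the integral of $|N|$ over
this set is $O(A^2h^{1/2})$.

On the set $|\sigma-s_0|>2h$ we have $d\ge\frac12|\sigma-s_0|\ge h$, and the bound
\eqref{Nsize} is $O(A^2d^{-1/2})$. When $\partial_s$ falls on $\zeta\bar z-1$,
$\partial_\sigma Q$, $\partial_\sigma R$ or $Q-f(s_0)$, this bound is multiplied by
$d^{-1}$. When it falls on a coefficient, the bound is multiplied by
$Ad^{-3/4}$. Hence $|\partial_sN|\lesssim A^2d^{-3/2}+A^3d^{-5/4}$ on this set.
Altogether,
\[
|M(s_1)-M(s_0)|\lesssim A^2h^{1/2}
+h\int_h^\infty\big(A^2x^{-3/2}+A^3x^{-5/4}\big)\,dx
\lesssim A^2h^{1/2}+A^3h^{3/4}.
\]

It remains to bound $M(s_0)$. If $A$ is below a small absolute constant, then
$|R(s,\sigma)-R(s,s)|<\frac12\le|R(s,s)|$. Thus $n=0$, and \eqref{Nsize} with
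$h=0$ applies. Otherwise $A\lesssim A^2$, and the integrand of \eqref{defM} is
$O(A^2d^{-1/2}+Ad^{-3/4})$. In both cases $|M(s_0)|\lesssim A^2$.
\end{proof}

\subsection{The linear flow and the well-stretched condition}

For $X_0\in L^\infty$, put $U(t)=e^{-t\cL}X_0$ and $u(t)=P_tf_0$. By \eqref{conj},
$U'=izu$. We will assume that
\begin{equation}\label{H}
[u(t)]\le\epsilon\,t^{-1/4}\qquad\text{for }0<t\le\ell(T).
\end{equation}

\begin{proposition}\label{stretch}
Assume \eqref{H}. Let $t\in(0,T]$, $\ell=\ell(t)$ and $|y|\le\ell/16$.

\noindent\textbf{1)} We have
\[
\|\partial_su^y(t)\|_\infty\lesssim\epsilon\,\ell^{-1}e^{-t/4},\quad
\|u^y(t)-u(t)\|_\infty\lesssim\epsilon e^{-t/4},\quad
[u^y(t)]\lesssim\epsilon\,\omega(t).
\]
\textbf{2)} $X_0$ is continuous, after modification on a null set. If
$|X_0(\sigma)-X_0(s)|\ge|\zeta-z|$ on $\T\times\T$, then
$|Q_{u(t)}|\ge1-C\epsilon$.
\end{proposition}

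\begin{proof}
\textbf{1)} Apply Lemma \ref{poisson} to $u(t)=P_{t-\ell/2}\,u(\ell/2)$ to get the
first bound. Integrate it in $y$ to get the second. For $y=0$, the third bound
follows from \eqref{H} if $t\le1$, and from the first bound if $t\ge1$. For
general $y$, interpolate the first two bounds for $u^y-u$ by \eqref{elem}.

\textbf{2)} Since $\cL$ vanishes on $\cV$,
\[
\partial_tU=-\tfrac14\cH\big((\Pi U)'-i\,\Pi U\big),\qquad
(\Pi U)'=iz(u-\langle u\rangle).
\]
Privalov's theorem and \eqref{elem} give
$[\partial_tU]\lesssim[u]\lesssim\epsilon\omega$. The mean of $U$ is constant in
time. Hence $X_0$ is continuous, and
\[
[U(t)-X_0]\lesssim\epsilon\int_0^t\omega\,d\tau\lesssim\epsilon\,\ell^{3/4}.
\]
Dividing the increments by $|\zeta-z|$, we find
$|Q_{u(t)}|\ge1-C\epsilon(\ell/d)^{3/4}$. This settles the case $d\ge\ell$. If
$d<\ell$, we compare with a chord of parameter length $\ell$. By Lemma
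\ref{chords}, both $Q_{u(t)}(s,\sigma)$ and $Q_{u(t)}(s,s+\ell)$ lie within
$C[u(t)]\ell^{1/4}\lesssim\epsilon$ of $u(t,s)$, so the bound persists.
\end{proof}

\section{Proof of the main theorems}

All the results follow from one statement, which covers finite and infinite $T$
together.

\begin{theorem}\label{core}
There is an absolute constant $\epsilon_0>0$ with the following property. Let
$T\in(0,\infty]$ and $0<\epsilon\le\epsilon_0m$. Suppose that $X_0$ satisfies
\eqref{H} and $|X_0(\sigma)-X_0(s)|\ge m|\zeta-z|$. Then \eqref{peskin} has a
solution up to time $T$ with data $X_0$, real analytic in $s$ for $t>0$. Its
slope $f=u+w$ satisfies, for $t\in(0,T]$,
\begin{align}
&|Q_f|\ge\tfrac\pi4m,\quad\text{and hence}\quad\kappa(X(t))\le2/m,\label{c1}\\
&\|\partial_s^kw\|_\infty\le C_k\,m^{-1}\epsilon^2\,\ell(t)^{-k}\qquad(k\ge0),\label{c2}\\
&\|\partial_s^kf\|_\infty\le C_k\,\epsilon\,\ell(t)^{-k}e^{-t/4}\qquad(k\ge1),\label{c3}\\
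&\|M(f,f)\|_\infty\lesssim m^{-1}\epsilon^2\,\omega(t)^2.\label{c4}
\end{align}
It is the only solution for which $\|w(t)\|_\infty\le\epsilon$ and
$[w(t)]\le\epsilon\omega(t)$ on $(0,T]$.
\end{theorem}

\begin{proof}
A positive multiple of a solution is a solution, so we may take $m=1$. Steps 1
and 2 apply to both choices of $I$.

\textbf{Step 1.} For $w,\tilde w\in\cX$ of norm at most $4\epsilon$, define
\[
F(t,s+iy)=M\big((u+w)^{y}(t),\,(u+\tilde w)^{-y}(t)\big)(s),\qquad
\Phi(w,\tilde w)=\cD F .
\]
By Proposition \ref{stretch}, both arguments of $M$ have seminorm
$O(\epsilon\omega(t))$, and both are uniformly within $C\epsilon$ of $u(t)$. The
corresponding $Q$ and $\bar R$ are therefore within $C\epsilon$ of $Q_{u(t)}$,
whose modulus is at least $1-C\epsilon$. For small $\epsilon_0$, Proposition
\ref{nonlinear} applies, and gives \eqref{force} with $A=C\epsilon\omega$.

When $I$ is open, $F$ is holomorphic in $x=s+iy$. To see this, put
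$\sigma=s+\alpha$ in \eqref{defM}. Then $\zeta\bar z=e^{i\alpha}$,
$\partial_\sigma=\partial_\alpha$, and
\begin{align*}
Q&=\frac{i}{e^{i\alpha}-1}\int_0^\alpha e^{i\beta}\,(u+w)(x+\beta)\,d\beta,\\
R&=\frac{-i}{e^{-i\alpha}-1}\int_0^\alpha e^{-i\beta}\,
\overline{(u+\tilde w)(\bar x+\beta)}\,d\beta .
\end{align*}
These functions and their $\alpha$-derivatives are holomorphic in $x$, and for
fixed $t$ the integrand of \eqref{defM} is $O(|\alpha|^{-3/4})$ uniformly in $x$.
Lemma \ref{duhamel} now gives
\begin{equation}\label{ball}
\|\Phi(w,\tilde w)\|_\cX\lesssim\epsilon^2 .
\end{equation}

\textbf{Step 2.} Let $w_1\ne w_2$ have norm at most $\epsilon$. Put $v=w_2-w_1$ and
$\varrho=3\epsilon/\|v\|_\cX>1$. On the disc $|\eta|<\varrho$ consider
\[
\phi(\eta)=\Phi(w_1+\eta v,\ w_1+\bar\eta v).
\]
Here $Q$ and $R$ are affine in $\eta$, and all the integrals are dominated
uniformly in $\eta$. Thus each point value of $\phi(\eta)$ is holomorphic in
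$\eta$. The norm of $\cX$ is a supremum of moduli of point values and of weighted
differences of point values. We apply the Schwarz lemma to each of these and use
\eqref{ball}:
\[
\|\Phi(w_2,w_2)-\Phi(w_1,w_1)\|_\cX=\|\phi(1)-\phi(0)\|_\cX
\lesssim\frac{\epsilon^2}{\varrho}\lesssim\epsilon\,\|w_2-w_1\|_\cX .
\]
For small $\epsilon_0$, the map $w\mapsto\Phi(w,w)$ is therefore a contraction of
the closed ball of radius $\epsilon$. Its fixed point satisfies
$\|w\|_\cX\lesssim\epsilon^2$, and $f=u+w$ solves \eqref{eqf} on the real axis.

\textbf{Step 3.} Take the fixed point for the open interval $I$. Step 1 gives
\eqref{c4} and $|Q_f|\ge1-C\epsilon\ge\pi/4$. The latter implies
$|Q_f|\,|\zeta-z|\ge d/2$, which is \eqref{c1}. Cauchy's estimates on discs of
radius $\ell(t)/32$ give \eqref{c2}. By \eqref{elem}, we have in the strip
\[
|w-\langle w\rangle|\lesssim\epsilon^2\min\{1,\omega(t)\}\lesssim\epsilon^2e^{-t/4}.
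\]
Cauchy's estimates for $w-\langle w\rangle$ and for $\partial_su$ then give
\eqref{c3}.

Define $X$ by \eqref{duhX}. By \eqref{conj} and \eqref{c4}, $X$ is continuous in
time with values in $C(\T)$, and $X(0)=X_0$. By \eqref{eqf}, $X'=izf$, so $X$
solves \eqref{eqX}. Interpolation with \eqref{c3} shows that $X$ is continuous in
every $C^k$ for $t>0$. Hence \eqref{peskin} holds pointwise.

Finally, any solution in the stated uniqueness class satisfies \eqref{duhX} and
\eqref{eqf}. Its $w$ is thus the fixed point for $I=\{0\}$, and \eqref{duhX}
determines $X$.
\end{proof}

It remains to translate Theorem \ref{core} into the norms of Section 1.3. Put
\[
\|h\|_{*,T}=\sup_{0<t\le T}\ \sum_{k=0}^2t^k\|\partial_s^kh(t)\|_\infty .
\]
By Lemma \ref{norms}, $\|h\|_{\G_T}\lesssim\|h\|_{*,T}$.

\begin{lemma}\label{compare}
Let $T\le1$, $\langle g\rangle=0$ and $\|g\|_{\tilde\G_T}\le\xi$. Then
\[
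\|e^{-t\cL}g\|_{C^{1/4}}\lesssim\xi t^{-1/4}\quad(0<t\le T),\qquad
\|(e^{-t\cL}-P_t)g\|_{*,T}\lesssim\xi T^{3/4}.
\]
\end{lemma}

\begin{proof}
Lemma \ref{norms} and \eqref{elem} give $\|P_tg\|_{C^{1/4}}\lesssim\xi t^{-1/4}$.
Comparing symbols, we find
\[
(e^{-t\cL}-P_t)g=P_{t/2}\big(\cosh\tfrac t4-1+i\sinh\tfrac t4\,\cH\big)P_{t/2}\,g .
\]
The middle operator has norm $O(t)$ on $C^{1/4}$. Both bounds follow, the second
by Lemma \ref{poisson}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Since $izu=e^{-t\cL}X_0'$, Lemma \ref{compare} gives
$\|u(t)\|_{C^{1/4}}\lesssim\xi t^{-1/4}$. Thus \eqref{H} holds with $\epsilon=C\xi$.
In particular $X_0$ is continuous, so its mollifications converge uniformly and
$\kappa(X_0)\le\kappa_0$. If $r\xi_0$ is small, Theorem \ref{core} applies with
$m=1/\kappa_0\ge1/r$. It gives a solution with $\kappa(X(t))\le2\kappa_0$.

By \eqref{c2}, $\|f(t)\|_\infty\lesssim\xi t^{-1/4}$. Together with \eqref{c3}, this
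gives the bounds on the derivatives of $X'=izf$. Together with \eqref{c1} at
time $T$, it gives $T^{1/4}\lesssim r\xi$. Therefore
\[
\|X'-P_tX_0'\|_{\G_T}\lesssim\|izw\|_{*,T}+\|(e^{-t\cL}-P_t)X_0'\|_{*,T}
\lesssim\xi\big(r\xi+(r\xi)^3\big).
\]
Hence $\|X'\|_{\G_T}\le2\xi$ if $r\xi_0$ is small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{closure}]
For smooth $\varphi$ and $T\le1$, Lemma \ref{norms} gives
\[
\|X_0'\|_{\tilde\G_T}\lesssim\|X_0-\varphi\|_{\dot B^1_{\infty,\infty}}
+T^{\varepsilon'}\|\varphi\|_{C^3}.
\]
Smooth functions are dense in $C^2$, so we can choose first $\varphi$ and then $T$
to make $\|X_0'\|_{\tilde\G_T}\le\xi$. Now apply Theorem \ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Take $\xi_1=c\,c_0^2$ with a small absolute constant $c$. The slope of $Z_0$ is
constant, so Lemma \ref{compare} gives
\[
[u(t)]=[\bar z\,e^{-t\cL}Y_0']\lesssim\xi t^{-1/4}\qquad\text{for }t\le1.
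\]
As before, $X_0$ is continuous and $\kappa(X_0)\le c_0^{-1}$. Apply Theorem
\ref{core} with $T=\infty$, $m=c_0$ and $\epsilon=C\xi$. This gives a global
solution with $\kappa(X(t))\le2c_0^{-1}$. Define
\[
Y=\Pi X+e^{-t/4}\cP Y_0,\qquad Z=X-Y .
\]
Then $Z(t)\in\cV$ and $Z(0)=Z_0$. The term $e^{-t/4}\cP Y_0$ vanishes if
$Z_0=\cP X_0$. In general, Lemma \ref{compare} gives
$\|\cP Y_0'\|_\infty=\|\cP e^{-\cL}Y_0'\|_\infty\lesssim\xi$.

\textbf{1)} From $X'=e^{-t\cL}X_0'+izw$ we get
\begin{align*}
Y'-P_tY_0'&=\Pi\big(izw+(e^{-t\cL}-P_t)Y_0'\big),\\
Z'-Z_0'&=iz\langle w\rangle+(1-e^{-t/4})\cP Y_0' .
\end{align*}
By \eqref{c2} and Lemma \ref{compare}, both right-hand sides have
$\|\cdot\|_{*,T_0}$ norm $O\big(\xi(\xi/c_0+T_0^{3/4})\big)$. For small $c$, this
proves 1).

\textbf{2)} We have $|\langle f\rangle|\le c_0^{-1}+C\xi$, and $T_0\le c_0$. The
bounds on the derivatives of $X'=iz\langle f\rangle+iz(f-\langle f\rangle)$ now
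follow from \eqref{c3}.

\textbf{3)} Since $\Pi X'=iz(f-\langle f\rangle)$, \eqref{elem} and \eqref{c3} give
\[
\|\Pi X(t)\|_{\dot C^{3/2}}\lesssim\|\partial_sf\|_\infty\lesssim\xi^{1/2}e^{-t/4}
\qquad\text{for }t\ge T_0.
\]
By \eqref{eqX}, $\partial_t\cP X=\cP(zM(f,f))$. Hence, by \eqref{c4}, $\cP X(t)$
converges in the finite-dimensional space $\cV$ to some $Z_\infty$, with error
$O(c_0^{-1}\xi^2e^{-t/2})$. The sum in 3) is therefore $O(\xi^{1/2}e^{-t/4})$,
which is at most $\xi^{1/4}e^{-t/4}$ for small $c$. The circle is nondegenerate
because $|Z_\infty'|\ge\pi c_0/4$ by \eqref{c1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unique}]
We may take $r=1$. Let $X$ be such a solution, so that $|Q_f|\ge1$. By Proposition
\ref{nonlinear}, $F=M(f,f)$ satisfies \eqref{force} for $I=\{0\}$ and almost every
$t$, with $A=C[X']$. By Lemma \ref{norms},
\[
\|A\|_{L^{16}(t/2,t)}\lesssim c\,t^{-3/16}\qquad(0<t\le T).
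\]
Since $1\le|X'|\lesssim A$, this forces $T\le1$ when $c$ is small.

Let $j\in\{2,3\}$ and $\nu\in\{0,\frac14\}$. H\"older's inequality on dyadic
intervals gives $\int_0^tA^j\,d\tau\lesssim c^2t^{1-j/4}$. Since $\nu<3j/16$,
H\"older's inequality also gives
\[
\int_{t/2}^t(t-\tau)^{j/4-1-\nu}A(\tau)^j\,d\tau\lesssim c^2t^{-\nu}.
\]
Hence $F\in L^1(0,T;L^\infty)$, so that \eqref{duhX} and \eqref{eqf} hold, and
$J_\nu(t)\lesssim c^2t^{-\nu}$. The bound \eqref{Jbound}, whose proof uses only
\eqref{force}, shows that $w=f-u$ satisfies $\|w\|_\cX\lesssim c^2$.

Now $[u]\lesssim A+[w]$, and $[u(t)]$ is nonincreasing because $P_t$ is an
average of translations. Taking the $L^{16}(t/2,t)$ norm gives \eqref{H} with
$\epsilon=Cc$. Also $\kappa(X_0)\le1$ by continuity. For small $c$, $X$ is therefore
the unique solution of Theorem \ref{core} with $m=1$.
\end{proof}

Proposition \ref{unique} applies directly to Theorem \ref{local} and Corollary
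\ref{closure}. It also gives uniqueness in Theorem \ref{global}, among
well-stretched solutions that satisfy 1) and are smooth for $t>0$. Indeed, by
\eqref{n2} below, such a solution meets its hypotheses on a short initial
interval, and on a short interval after each positive time.

\section{Appendix}

The norms $\G_T$ enter the proof only through the following lemma.

\begin{lemma}\label{norms}
For periodic functions $h(t,s)$ and $g(s)$, we have
\begin{gather}
\|h\|_{\G_T}\lesssim\|h\|_{*,T},\qquad
\|g\|_{\tilde\G_\infty}\lesssim\|g\|_{\dot B^0_{\infty,\infty}},\label{n1}\\
\|h\|_{\G_T}\lesssim T^{\varepsilon'}\sup_{0<t\le T}\|h(t)\|_{C^2}\quad\text{if }T\le1,\label{n2}
\end{gather}
and, for $0<t\le T$,
\begin{equation}\label{n3}
\big\|[h]\big\|_{L^{16}(t/2,t)}\lesssim t^{-3/16}\|h\|_{\G_T},\qquad
[P_tg]\lesssim t^{-1/4}\|g\|_{\tilde\G_T}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that, for all $\beta\in[\varepsilon',\theta]$ and $0<t\le T$,
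\begin{equation}\label{criterion}
t^\beta\|\Lambda^\beta h(t)\|_\infty+t^{1+\beta}\|\Lambda^\beta h'(t)\|_\infty\le B .
\end{equation}
Then $\|\delta_\alpha\Lambda^{b-\varepsilon'}h\|_\infty\le
2Bt^{\varepsilon'-b}\min\{1,|\alpha|/t\}$, and
\[
\big\|t^{\mu+\varepsilon'-b}\min\{1,|\alpha|/t\}\big\|_{L^{1/b}(0,\infty)}
=\Big(\frac b{\mu+\varepsilon'}+\frac b{1-\mu-\varepsilon'}\Big)^b|\alpha|^{\mu+\varepsilon'}.
\]
Thus \eqref{criterion} implies $\|h\|_{\G_T}\lesssim B$.

The formula
$\Lambda^\beta g=c_\beta\int_{\mathbb R}\delta_\alpha g\,|\alpha|^{-1-\beta}d\alpha$
gives $\|\Lambda^\beta g\|_\infty\lesssim\|g\|_\infty^{1-\beta}\|g'\|_\infty^\beta$.
With \eqref{criterion}, this proves \eqref{n2} and the first bound in \eqref{n1}.
For $h=P_tg$ we use
\[
\Lambda^\beta P_tg=c_\beta'\int_0^\infty\tau^{-\beta}\Lambda P_{t+\tau}\,g\,d\tau .
\]
Together with Lemma \ref{poisson}, it gives \eqref{criterion} with
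$B\lesssim\|g\|_{\dot B^0_{\infty,\infty}}$. This is the second bound in
\eqref{n1}.

For \eqref{n3}, note that the Riesz kernel satisfies
$\|\delta_\alpha|\cdot|^{-3/4}\|_{L^1(\mathbb R)}=C|\alpha|^{1/4}$. Hence, with
$\beta=\frac1{16}-\varepsilon'$,
\[
[h]\lesssim\|\Lambda^{1/4}h\|_\infty
\lesssim\int_{\mathbb R}\|\delta_\alpha\Lambda^\beta h\|_\infty\,|\alpha|^{\beta-5/4}\,d\alpha .
\]
Take $b=\frac1{16}$ and $\mu\in\{0,\frac12\}$ in the definition of $\G_T$. By
Minkowski's inequality,
\[
\big\|[h]\big\|_{L^{16}(t/2,t)}\lesssim\|h\|_{\G_T}\int_{\mathbb R}
\min\Big\{1,\frac{|\alpha|}{t}\Big\}^{1/2}\frac{d\alpha}{|\alpha|^{19/16}}
\lesssim t^{-3/16}\|h\|_{\G_T}.
\]
The last assertion follows because $[P_tg]$ is nonincreasing in $t$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CS} S. Cameron and R. M. Strain, Critical local well-posedness for the
fully nonlinear Peskin problem, arXiv:2112.00692.
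\bibitem{CHN1} K. Chen, R. Hu and Q.-H. Nguyen, Well-posedness for local and
nonlocal quasilinear evolution equations in fluids and geometry,
arXiv:2407.05313.
\bibitem{CHN2} K. Chen, R. Hu and Q.-H. Nguyen, Schauder-type estimates and
well-posedness for nonlocal quasilinear evolution equations in fluid dynamics,
arXiv:2604.10682.
\bibitem{CN} K. Chen and Q.-H. Nguyen, The Peskin problem with
$\dot B^1_{\infty,\infty}$ initial data, SIAM J. Math. Anal. 55 (2023);
arXiv:2107.13854.
\bibitem{EH} C. J. Earle and R. S. Hamilton, A fixed point theorem for
holomorphic mappings, Proc. Sympos. Pure Math. 16 (1970), 61--65.
\bibitem{GH} E. Garc\'ia-Ju\'arez and S. V. Haziot, Critical well-posedness for
the 2D Peskin problem with general tension, arXiv:2311.10157.
\bibitem{GHKMZ} E. Garc\'ia-Ju\'arez, S. V. Haziot, P.-C. Kuo, Y. Mori and
H. Zhou, On the global asymptotic stability for the 3D Peskin problem at
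critical regularity, arXiv:2607.11731.
\bibitem{GMS} E. Garc\'ia-Ju\'arez, Y. Mori and R. M. Strain, The Peskin problem
with viscosity contrast, Anal. PDE 16 (2023); arXiv:2009.03360.
\bibitem{GK} Z. Gruji\'c and I. Kukavica, Space analyticity for the
Navier--Stokes and related equations with initial data in $L^p$, J. Funct. Anal.
152 (1998), 447--466.
\bibitem{Ka} T. Kato, Strong $L^p$-solutions of the Navier--Stokes equation in
$\mathbb R^m$, with applications to weak solutions, Math. Z. 187 (1984),
471--480.
\bibitem{KL} H. Koch and T. Lamm, Geometric flows with rough initial data, Asian
J. Math. 16 (2012), 209--235.
\bibitem{LT} F.-H. Lin and J. Tong, Solvability of the Stokes immersed boundary
problem in two dimensions, Comm. Pure Appl. Math. 72 (2019); arXiv:1703.03124.
\bibitem{MRS} Y. Mori, A. Rodenberg and D. Spirn, Well-posedness and global
behavior of the Peskin problem of an immersed elastic filament in Stokes flow,
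Comm. Pure Appl. Math. 72 (2019); arXiv:1704.08392.
\bibitem{Pe} C. S. Peskin, Flow patterns around heart valves: a numerical
method, J. Comput. Phys. 10 (1972), 252--271.
\bibitem{TW} J. Tong and D. Wei, Geometric properties of the 2-D Peskin problem,
arXiv:2304.09556.
\bibitem{Zy} A. Zygmund, \emph{Trigonometric Series}, Vol. I, 2nd ed., Cambridge
University Press, 1959.
\end{thebibliography}

\end{document}
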